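\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sB}{\mathcal B}
\newcommand{\sK}{\mathcal K}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\bR}{\overline R}
\newcommand{\PL}{\overline{PL}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
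\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Periods of Jacobian elliptic surfaces\\ near trees of Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shepherd-Barron showed that, near the periods of trees of special Kummer surfaces, the period locus of simply connected Jacobian elliptic surfaces has one branch for each alkane, and he computed each branch to first order. We give a short proof. The branches are written down as quadratic twists, and a count of singular fibres shows that there are no others. The argument needs no stacks, minimal model program or Mumford--Tate groups, and it applies at every point of the locus in question.
\end{abstract}

\noindent MSC: 14J27, 14C34, 32G20.

\section{Introduction}

A Schottky problem asks which points of a period domain come from geometry. For simply connected Jacobian elliptic surfaces of geometric genus $h\ge2$, Shepherd-Barron \cite{SB1} gave an answer to first order near the locus $\sW_{1^h}$ of periods of trees of $h$ special Kummer surfaces. The branches of the period locus there are indexed by the alkanes $\mathrm C_h\mathrm H_{2h+2}$, that is, by the trees with $h$ vertices of valency at most $4$. Each branch is approximated by a vector bundle spanned by explicit matrices of rank one. Our purpose is to prove this theorem more simply.

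In \cite{SB1} the branches are built by extending Fay's plumbing to morphisms from stacky curves, and by proving that certain stacks of singular surfaces are smooth. Other branches are excluded, following a strategy of Chakiris \cite{C1,C2}, by the minimal model program for threefolds, the classification of semi log canonical singularities and a study of Mumford--Tate groups. The companion theorem for hyperelliptic curves was reproved by Grushevsky and Salvati Manni \cite{GSM}, and the derivative of the period map at a general surface is described in \cite{SB2}. We know of no second proof of the theorem for surfaces.

We keep the division into existence and uniqueness, and replace those tools by three observations.
\begin{enumerate}
\item A branch consists of the twists of $y^2=x^3+ax+b$ by a degenerating hyperelliptic curve. The coefficients $a,b$ involve only the squares of the plumbing parameters, so the derivative of the period map can be computed on the curve (Section~\ref{plumbing}).
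\item At a point of $\sW_{1^h}$ the algebraic $(-2)$-classes form $2h+2$ copies of $D_4$. In any degeneration with this limit each copy uses up six singular fibres, and there are only $12h+12$ of these (Section~\ref{reduction}).
\item The curves can be recovered from the limit Hodge structure by looking at shortest vectors (Section~\ref{tensor}).
\end{enumerate}
The stable reduction theorem of \cite{SB1} concerns very general points of $\sW_{1^h}$, whereas these arguments work at all points.

The statement, including the alkanes and the matrices $\Pi_e$, is Shepherd-Barron's. The use of special surfaces, and the idea of recognizing them by their algebraic classes, go back to Chakiris. Degenerating an elliptic surface by way of its $j$-map is the method of Abramovich and Vistoli \cite{AV}, developed in \cite{LN,AB,IZ}; we need only the underlying stable map. The expansion (\ref{yamada}) is that of Fay and Yamada \cite{F,Y}. Lemma~\ref{signs} is in the spirit of Kitaoka's results on minimal vectors in tensor products \cite[Ch.~7]{K}.

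\begin{notation}
Throughout, $h\ge2$ and $n=h+1$. An elliptic surface $X$ is smooth and relatively minimal over $\PP^1$, with a section $O$ and fibre class $F$. Its primitive cohomology is $H(X)=F^\perp/\Z F$. Root lattices are negative definite and $L^*$ is the dual of $L$. A \emph{root} of a Hodge structure of weight $2$ is an integral class of type $(1,1)$ and square $-2$. The \emph{Hodge norm} of a real class $c$ is given by $\|c\|^2=4\,c^{2,0}\cdot\overline{c^{2,0}}-c^2$. It is positive definite.
\end{notation}

\section{Definitions and statements}\label{details}

If $p_g(X)=h$ then $H(X)$ is isometric to the even unimodular lattice $H$ of signature $(2h,10h+8)$. The period domain $\sV_h$ consists of the positive isotropic $h$-planes $\xi\subset H_\C$. The period locus $PL_h$ is the set of planes $H^{2,0}(X)$, for all such $X$ and all markings. By its branches we mean those of its closure $\PL_h$.

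\begin{definition}
A \emph{hyperelliptic tree} is a stable curve $C=\bigcup C_i$ of genus $h$ that is a double cover of a stable $2n$-pointed rational curve $(Z=\bigcup Z_i,\Sigma)$, branched at $\Sigma$ and at all the nodes. If every $C_i$ has genus $1$ then the dual graph is an alkane $\Gamma$, and we say that $C$ has \emph{type} $\Gamma$.
\end{definition}

Every alkane occurs, and the curves of a given type form a connected family.

Let $E$ be an elliptic curve. If $C$ is smooth, with hyperelliptic involution $\iota$, then the minimal resolution of $(C\times E)/(\iota,-1)$ is a \emph{special} elliptic surface. When $C$ degenerates to a hyperelliptic tree, the primitive cohomology of this surface has a limit $H(C,E)$, which is written out in Section~\ref{lattices}.

\begin{definition}
$\sW_{1^h}\subset\sV_h$ is the set of Hodge structures isometric to some $H(C,E)$, where $C$ has type $\Gamma$ for some alkane $\Gamma$.
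\end{definition}

Fix such a point $\xi=H(C,E)$. Let $Y_i\to Z_i$ be the Kummer surface of $C_i\times E$. Each edge $e=ij$ of $\Gamma$ gives a point $P_{ij}\in Z_i$, over which $Y_i$ has a fibre of type $I_0^*$. Let $H_i\subset H(Y_i)_\Q$ be the orthogonal complement of the components of these fibres, so that $H_\Q=\bigoplus H_i$. The period domain $\sK_i$ of $H_i$ has dimension $18-4d_i$, where $d_i$ is the valency of $i$. So $\sK=\prod\sK_i\subset\sV_h$ has dimension $10h+8$.

By the local Torelli theorem for K3 surfaces, $\sK_i$ is locally the base of the universal deformation of $Y_i$ that retains the fibration, the section and these fibres. We also write $Y_i$ for the deformed surfaces. Near $P_{ij}$ the cross-ratio of the four $2$-torsion points of the fibre, labelled by $E[2]$, is a holomorphic function $\lambda_{ij}$ on the base of $Y_i$.

\begin{definition}
Near $\xi$, the locus $\sV_\Gamma\subset\sK$ is defined by the $h-1$ equations $\lambda_{ij}(P_{ij})=\lambda_{ji}(P_{ji})$. These say that the two fibres attached to each edge are isomorphic.
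\end{definition}

Varying $E$ separately in each $Y_i$ shows that the equations have independent differentials. So $\sV_\Gamma$ is smooth of dimension $9h+9$.

Choose local co-ordinates $z_{ij}=u_{ij}^2$ at the points $P_{ij}$, varying holomorphically over $\sV_\Gamma$. Over the $u$-discs $Y_i$ and $Y_j$ acquire the same smooth central fibre; let $dw$ be a non-zero $1$-form on it. If $\omega\in H^{2,0}(Y_i)$ has leading term $c\,du_{ij}\wedge dw$, put $\ev_{ij}(\omega)=c$, and extend $\ev_{ij}$ by zero to $\bigoplus_l H^{2,0}(Y_l)$. Let $\eta_{ij}$ be a $2$-form on $Y_i$ that is holomorphic away from the fibre over $P_{ij}$ and has leading term $u_{ij}^{-2}du_{ij}\wedge dw$ there. Its periods give a well defined element of $H_{i,\C}/H^{2,0}(Y_i)$.

\begin{definition}
The fibre of $E_\Gamma\to\sV_\Gamma$ at $\xi'$ is the span of the tensors
$$\Pi_e=(\ev_{ij}-\ev_{ji})\otimes(\eta_{ij}-\eta_{ji})\in\operatorname{Hom}(\xi',H_\C/\xi'),$$
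where $e=ij$ runs over the edges of $\Gamma$. The co-ordinates are \emph{matched} at $\xi'$ if $d\lambda_{ij}/dz_{ij}(P_{ij})=d\lambda_{ji}/dz_{ji}(P_{ji})$ for every edge.
\end{definition}

Up to a factor of $4$, these are the matrices $\Pi_e$ of \cite[\S8]{SB1}. At $\xi$ the functions $\lambda_{ij}$ are constant, so that any co-ordinates are matched. The following contains the main theorems of \cite[\S11]{SB1}.

\begin{theorem}\label{main}
Let $\xi$ be any point of $\sW_{1^h}$. Then $\xi$ determines its alkane $\Gamma$, and the following hold in a neighbourhood of $\xi$.
\begin{enumerate}
\item $\PL_h$ is a manifold $\sB_\Gamma$ of dimension $10h+8$ that contains $\sV_\Gamma$. In particular, exactly one branch of the period locus contains $\sV_\Gamma$.
\item $E_\Gamma$ is a vector bundle of rank $h-1$, and it is the normal bundle of $\sV_\Gamma$ in $\sB_\Gamma$. That is, both embed in the normal bundle of $\sK$ in $\sV_h$, with the same image.
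\item $T_{\xi'}\sB_\Gamma=T_{\xi'}\sV_\Gamma\oplus E_{\Gamma,\xi'}$ at $\xi'=\xi$, and at every $\xi'\in\sV_\Gamma$ where the co-ordinates are matched.
\end{enumerate}
Thus near $\sW_{1^h}$ the period locus agrees to first order with $\bigcup_\Gamma E_\Gamma$, and modulo $O(H)$ it has one branch for each alkane.
\end{theorem}

\begin{remark}
We have made two points more precise than they are in \cite{SB1}. First, the loci of special points in the various $\sV_\Gamma$ are all given the one name $\sW_{1^h}$ there. They carry the same transcendental Hodge structures, but the full lattice remembers $\Gamma$ (Proposition~\ref{torelli}). So they are disjoint in $\sV_h$, and $\sW_{1^h}$ has to be read as their union. Second, the proof shows that the matching condition in (3), which is vacuous along $\sW_{1^h}$, cannot be dropped elsewhere.
\end{remark}

\section{The lattices of elliptic surfaces}\label{lattices}

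For the basic theory we refer to \cite{SS}. A surface of geometric genus $h$ has a Weierstrass equation $y^2=x^3+Ax+B$, where $A,B$ are binary forms of degrees $4n,6n$. It depends on $10h+8$ moduli, and its holomorphic $2$-forms are $p(z)\,dz\wedge dx/y$ with $\deg p\le n-2$. We call it \emph{general} if $\Delta=4A^3+27B^2$ has $12n$ simple zeros.

We shall use the following facts about a rational double point with root lattice $R$ and Weyl group $W$.
\begin{enumerate}
\item[(B)] Its miniversal deformation has base $R_\C/W$ and monodromy group $W$, and the pull-back to $R_\C$ has a simultaneous resolution \cite{Br}.
\item[(L)] The periods of a nowhere vanishing relative $2$-form over a basis of $R$ are local co-ordinates centred at $0\in R_\C$. This is proved in \cite{L} for the weighted homogeneous form. Multiplying that form by a unit only rescales the periods and adds terms of higher weight.
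\end{enumerate}
By (B), the periods of general surfaces are dense in $PL_h$.

Write $R_p\subset H(X)$ for the lattice spanned by the components of the fibre over $p$. The next lemma is standard.

\begin{lemma}\label{vertical}
If $p_g(X)>0$ then every root $r$ of $H(X)$ lies in some $R_p$.
\end{lemma}
\begin{proof}
There is a section $P$ with $r\equiv P-O$ modulo $\bigoplus R_p$. The projection of $P-O$ to each $R_p^*$ is zero or minuscule, and so is shortest in its coset. Hence $-r^2\ge-(P-O)^2$. If $P\ne O$ the right side is $2\chi(\mathcal O_X)+2P\cdot O\ge4$. So $P=O$.
\end{proof}

Now cut the base of $X$ along disjoint circles that miss the critical values. Assume that, for each circle, the monodromy $M$ does not have $1$ as an eigenvalue. Then $G=\coker(M-1)$ is a finite group on two generators. For each piece $U$ let $X_U$ be the part of $X$ over $U$, and put
$$\Lambda(U)=\{c\in H^2(X_U,\Z):c\cdot F=0\}.$$

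\begin{lemma}\label{cut}
\begin{enumerate}
\item $\Lambda(U)$ maps to the group $G$ of each boundary circle, and $H(X)$ is the group of tuples $(c_U)$ whose images from the two sides of each circle agree. The sum $H(X)_\Q=\bigoplus\Lambda(U)_\Q$ is orthogonal, and the form on $\Lambda(U)_\Q$ depends only on $X_U$.
\item If $U$ is an annulus without singular fibres then $\Lambda(U)$ is finite. If $U$ is a disc with $N$ singular fibres, all of type $I_1$, then $\Lambda(U)$ has rank $N-2$.
\item If $U$ is a small disc about an additive fibre over $p$, then $\Lambda(U)=R_p^*$, and $G=R_p^*/R_p$ has order at most $4$. Unless the fibre is $I_k^*$ with $k\ge4$, the shortest vectors $w$ in each coset satisfy $w^2>-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The torus bundle $Y$ over a circle has $H^1(Y)=\Z$, and $G$ is the kernel of $H^2(Y)\to H^2(F)$. In the Mayer--Vietoris sequence $H^1(Y)$ maps onto $\Z F$, which gives the first claim. A multiple of any class in $\Lambda(U)$ has compact support in the interior of $X_U$, which gives the second.

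(2) The first claim has just been seen. For the disc, $X_U$ has Euler number $N$ and $b_1=b_3=0$, so that $b_2=N-1$.

(3) $X_U$ retracts onto the fibre, which is simply connected. So $\Lambda(U)=R_p^*$, and the sequence of the pair $(X_U,Y)$ gives $G$. The non-zero minima of $-w^2$ are $\frac12,\frac23,\frac43,\frac32$ for $A_1,A_2,E_6,E_7$, and $1$ and $1+\frac k4$ for $D_{k+4}$.
\end{proof}

Next let $X$ be the special surface of a smooth curve $C$ and of $E$. Put $R=\bigoplus_{k\in\Sigma}R_k$. Let $\bR$ be its primitive closure, $T$ its orthogonal complement and $W$ its Weyl group. We identify $H^1$ with $H_1$ for curves, and write $\kappa$ for the usual isomorphism from $H^1(C,\Z/2)$ to the group of even subsets of $\Sigma$ modulo complements.

\begin{lemma}\label{special}
\begin{enumerate}
\item $R_k\cong D_4$, $R_k^*/R_k=E[2]$, and $\bR/R$ is the diagonal in $E[2]^\Sigma$. Hence $\bR^*/R$ consists of the elements of $E[2]^\Sigma$ with sum zero.
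\item $T=H^1(C,\Z)\otimes H^1(E,\Z)$, with twice the intersection form of $C\times E$.
\item The glueing isomorphism $T^*/T\to\bR^*/\bR$ that defines $H(X)$ is $\kappa\otimes1_{E[2]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The singular fibres are of type $I_0^*$, with end components indexed by $E[2]$. The group $\bR/R$ is that of the torsion sections, which are the constant maps $C\to E[2]$.

(2) Pushing forward embeds the tensor product in $T$ and doubles its form. Both lattices have rank $4h$ and discriminant $2^{4h}=4^{2n}/4^2$, so they are equal.

(3) Let $\gamma\subset C$ be the loop over an arc from $k$ to $l$, and let $\delta\subset E$ be a circle subgroup with point $\epsilon$ of order $2$. The quotient of $\gamma\times\delta$ is a sphere through four nodes of $(C\times E)/(\iota,-1)$. It lifts to a cycle on $X$ that has odd intersection with the exceptional curves over $\{k,l\}\times\{0,\epsilon\}$ and misses the others. This cycle projects to $\frac12\gamma\otimes\delta$ in $T^*$. Its image in $E[2]^\Sigma$ is $\epsilon$ at $k$ and $l$, and $0$ elsewhere.
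\end{proof}

Smoothing a hyperelliptic tree $C$ does not change $H^1(C,\Z)$ or $\Sigma$. So Lemma~\ref{special} describes a lattice for every such $C$, functorially in $(C,E)$. This is $H(C,E)$. In its Hodge structure $R$ has type $(1,1)$ and
$$T=\bigoplus T_i,\qquad T_i=H^1(C_i)\otimes H^1(E).$$

\begin{lemma}\label{roots}
The roots of $H(C,E)$ are those of $R\cong D_4^{2n}$. A sum of fewer than $2n$ of the $R_k$ is primitive.
\end{lemma}
\begin{proof}
Write a root as $t+w$ with $t\in T^*$ and $w\in\bR^*$. Both terms have type $(1,1)$. If $w\in R$ then $t\in T$, so $4$ divides $t^2$ and $t=0$. Otherwise $w$ has at least two non-zero entries in $E[2]^\Sigma$, so $w^2\le-2$ and again $t=0$. But then $w\in\bR\setminus R$ and $w^2\le-2n$, a contradiction. The second claim holds because $\bR/R$ is the diagonal.
\end{proof}

\section{Plumbing by quadratic twists}\label{plumbing}

Fix a hyperelliptic tree $C\to(Z,\Sigma)$ and an equation $y^2=x^3+a_0x+b_0$ for $E$. Consider triples $(Z',a,b)$, where $(Z',\Sigma)\in\overline M_{0,2n}$ and
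$$a\in H^0(Z',\mathcal O(2\Sigma)),\qquad b\in H^0(Z',\mathcal O(3\Sigma)).$$
Since the corresponding groups $H^1$ vanish, the triples form a vector bundle over $\overline M_{0,2n}$. Let $\sS=\sS(C,E)$ be a small neighbourhood of the point $0=(Z,a_0,b_0)$.

Local co-ordinates on $\overline M_{0,2n}$ are the moduli of the pointed components together with parameters $s_e$, where the node $e=ij$ is smoothed by $z_{ij}z_{ji}=s_e$. After putting $s_e=t_e^2$ we have double covers $C'\to Z'$, obtained by the plumbing $u_{ij}u_{ji}=t_e$. To a triple we attach the quadratic twist of
$$y^2=x^3+ax+b$$
by $C'\to Z'$. If $Z'=\PP^1$ and $\Sigma=\{f=0\}$, this is the surface with $A=f^2a$ and $B=f^3b$. Its holomorphic $2$-forms are $\theta\wedge dx/y$, for $\theta\in H^0(C',\omega_{C'})$.

Near $k\in\Sigma$, with local co-ordinate $z$, the twist is $y^2=x^3+z^2ax+z^3b$. This deforms the $D_4$ singularity $y^2=x^3+a_0z^2x+b_0z^3$. The polar parts of $a$ and $b$ at the various $k$ can be prescribed independently. They contribute the monomials $x,zx,1,z,z^2$, which span the Jacobian ring. So the classifying map $\sS\to R_\C/W$ is a submersion, even with $Z'$ fixed.

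Let $\tS$ be obtained from $\sS$ by pulling back to $R_\C$ and adjoining the $t_e$. It is smooth, and we take it to be a ball. By (B) the singularities near $\Sigma$ can be resolved simultaneously over it.

\begin{proposition}\label{extends}
Identify $H(C,E)$ with a point $\xi\in\sV_h$. The period map of this family extends to a holomorphic $W$-equivariant map $\per:\tS\to\sV_h$ with $\per(0)=\xi$.
\end{proposition}
\begin{proof}
Let $Z_i^\circ$ be $Z_i$ with small discs about the nodes removed. The parts of the surfaces over $Z_i^\circ$ form a smooth family over all of $\tS$, so $\Lambda(Z_i^\circ)$ is constant. The necks carry no singular fibres and have monodromy $-1$. So $H_\Q=\bigoplus\Lambda(Z_i^\circ)_\Q$ by Lemma~\ref{cut}, and there is no monodromy on $H$. The special surfaces, where $a$ and $b$ are constant, identify the lattice with that of $H(C,E)$.

The spaces $H^0(C',\omega_{C'})$ form a vector bundle over $\tS$, and the class of $\theta\wedge dx/y$ in each $\Lambda(Z_i^\circ)_\C$ varies holomorphically. At $0$ these classes span $\xi$. Finally, by (B), the points of a $W$-orbit give the same surface with markings that differ by $W$.
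\end{proof}

\begin{proposition}\label{branch}
Suppose that $C$ has type $\Gamma$. Then $\per$ has constant rank $10h+8$ near $0$. Its image is a $W$-invariant germ of a manifold $\sB_\Gamma\subset\PL_h$ that contains $\sV_\Gamma$ and satisfies parts (2) and (3) of Theorem~\ref{main}.
\end{proposition}
\begin{proof}
Let $\tS_0\subset\tS$ be the locus where all $t_e$ vanish. Over it the twist is a union of K3 surfaces $Y_i$, and $\Lambda(Z_i^\circ)_\Q=H_i$. Since $a$ and $b$ are continuous at the nodes, $\per(\tS_0)\subset\sV_\Gamma$. By (L), the periods over a basis of $R$ are $8h+8$ functions on $\tS_0$ with independent differentials at $0$. They vanish on the locus where $a$ and $b$ are constant, and on that locus the periods of the $C_i$ and of $E$ give $h+1$ more. So $\per:\tS_0\to\sV_\Gamma$ has rank $9h+9$ and is a submersion.

Now start at a point of $\tS_0$, with image $\xi'$, and vary only $t=t_e$, where $e=ij$. The surfaces over the $Z_l^\circ$ depend on $t$ only through $t^2$, so it is enough to differentiate $\theta$. Put $u=u_{ij}$ and $u'=u_{ji}$. On the neck $uu'=t$ we have $\theta=\phi(u,u')\,du/u$, where $\phi$ is holomorphic. It is odd, because $\theta$ is anti-invariant, so $\phi=cu+c'u'+O(3)$. At $t=0$ we find $\ev_{ij}=c$ and $\ev_{ji}=-c'$, since $du/u=-du'/u'$. Substituting $u'=t/u$ gives
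\begin{equation}\label{yamada}
\partial_t\theta|_{t=0}=(c'u^{-2}+\text{holomorphic})\,du\quad\text{on }C_i.
\end{equation}
The symmetric formula holds on $C_j$, and $\partial_t\theta$ has no other poles. Therefore
$$d\per(\partial/\partial t_e)=\Pi_e':=-\ev_{ji}\otimes\eta_{ij}-\ev_{ij}\otimes\eta_{ji}.$$
A change of local co-ordinates only rescales $\Pi'_e$.

On a curve of genus $1$, a holomorphic form and a form with a single double pole span $H^1$. So the class of $\eta_{ij}$ is non-zero at $\xi$, and hence nearby. With respect to $\bigoplus H_l$, the space $T_{\xi'}\sK$ is block diagonal, while the $\Pi'_e$ occupy distinct off-diagonal blocks. They are therefore independent modulo $T_{\xi'}\sK$, and $\per$ has rank at least $(9h+9)+(h-1)=10h+8$ near $0$. Its rank cannot exceed the number of moduli, so it is constant. The image is thus a manifold $\sB_\Gamma$, and
$$T_{\xi'}\sB_\Gamma=T_{\xi'}\sV_\Gamma\oplus\bigoplus_e\C\,\Pi'_e.$$

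It remains to compare $\Pi_e'$ with $\Pi_e$. We have
$$\Pi_e-\Pi'_e=\ev_{ij}\otimes\eta_{ij}+\ev_{ji}\otimes\eta_{ji}.$$
Deform $Y_i$ by moving the branch point $P_{ij}$ of $C_i$ to $z=\epsilon$, where $z=z_{ij}$, while keeping $a$ and $b$ fixed. The surface over $Z_i^\circ$ is unchanged. The form $\theta=(c+\cdots)\,dz/(2\sqrt{z-\epsilon})$ has derivative $(\frac12cu^{-2}+\cdots)\,du$ at $\epsilon=0$. So $\frac12\ev_{ij}\otimes\eta_{ij}$ is tangent to $\sK_i$. It changes $\lambda_{ij}(P_{ij})$ at the rate $d\lambda_{ij}/dz_{ij}$, and does not change the cross-ratios at the other nodes.

Hence $\Pi_e-\Pi'_e$ is tangent to $\sK$, which proves (2). It is tangent to $\sV_\Gamma$ exactly when the co-ordinates at $e$ are matched, which proves (3).
\end{proof}

\section{Stable reduction by counting fibres}\label{reduction}

\begin{theorem}\label{stable}
Suppose that $X_m$ is a sequence of general marked surfaces whose periods $\xi_m$ converge to $\xi\in\sW_{1^h}$. Then there are a hyperelliptic tree $C'$ and an elliptic curve $E'$ such that a subsequence of the $X_m$ is given by points of $\sS(C',E')$ that tend to $0$.
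\end{theorem}

The proof takes up this section. We pass to subsequences without comment. All that we use about $\xi$ is Lemma~\ref{roots}.

Let $A_m,B_m$ be the Weierstrass coefficients of $X_m$. The functions $J_m=4A_m^3/\Delta_m$ have degree $12n$, and they converge to a stable map $J:Q\to\PP^1$ of the same degree \cite[Ch.~5]{MS}. This means the following.
\begin{itemize}
\item $Q$ is a tree of projective lines $Q_v$. Each $Q_v$ has identifications with the bases of the $X_m$ under which $J_m\to J$ locally uniformly away from the nodes.
\item Remove small discs $D_p$ about the nodes $p$ of $Q_v$ to get $Q_v^\circ$. For large $m$ the $Q_v^\circ$ are disjoint in the base of $X_m$, and are joined by annuli according to the tree. On the annulus at $p$, $J_m$ is close to $J(p)$.
\item A component on which $J$ is constant has at least three nodes. So on each side of each node there is a component where $J$ is not constant.
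\end{itemize}
On $Q_v$, rescale $(A_m,B_m)$ with weights $(2,3)$ so that it converges to a pair $(A_v,B_v)\ne(0,0)$, with discriminant $\Delta_v$. Let $12\mu_v(p)$ be the degree of $J$ on the part of $Q$ beyond the node $p$. Counting the solutions of $J_m=c$ near $p$, for general $c$, gives
\begin{equation}\label{order}
\min(3\ord_pA_v,\ 2\ord_pB_v)=12\mu_v(p),
\end{equation}
and shows that $A_v$ and $B_v$ have no common zeros except the nodes. Unless $J\equiv\infty$ on $Q_v$, we have $\Delta_v\ne0$, and the pair defines an elliptic surface $X_v$. By (\ref{order}), $\chi(\mathcal O_{X_v})=n-\sum_p\lfloor\mu_v(p)\rfloor$, and the additive fibres of $X_v$ lie exactly over the nodes where $\mu_v(p)\notin\Z$.

\begin{lemma}\label{tori}
$J$ is not identically $\infty$ on any component, and no $\mu_v(p)$ is an integer.
\end{lemma}
\begin{proof}
Suppose otherwise. We first find annuli $U_m$ in the base of $X_m$, without singular fibres, that have three properties.
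\begin{enumerate}
\item[(a)] The monodromy fixes a primitive cycle $\delta$ in the fibre.
\item[(b)] If the fibres are written as $\C/(\Z+\Z\tau)$ with $\delta=1$, and $\ell_m$ is the modulus of $U_m$, then $\ell_m\inf_{U_m}\im\tau\to\infty$.
\item[(c)] On each side of $U_m$ there is a component where $J$ is not constant.
\end{enumerate}
If $J\equiv\infty$ on $Q_v$ then the limit equation is $y^2=(x-g)^2(x+2g)$, where $g$ vanishes only at the nodes. There are at least three nodes, so some circle surrounds one or two of them and an even number of zeros of $g$, counted with multiplicity. Choose it to miss the limits of the zeros of $\Delta_m$. Along it the two branches of the nodal cubic are not interchanged. So a fixed annulus about it will do, with $\delta$ the vanishing cycle, since $\im\tau\to\infty$.

If $J\not\equiv\infty$ on $Q_v$ and $\mu_v(p)\in\Z$, then $X_v$ has a smooth or multiplicative fibre over $p$. On a punctured disc about $p$ there is an invariant $\delta$ for which $\im\tau$ is bounded away from $0$. Take annuli in this disc whose moduli tend slowly to infinity.

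Let $c_m\in H$ be the class of the torus swept out by $\delta$ over a core circle of $U_m$, so that $c_m^2=0$. Write $U_m=\{0<\im\zeta<\ell_m\}/\Z$. A holomorphic $2$-form on $X_m$ is $\omega=\psi(\zeta)\,d\zeta\wedge dw$ there, and $\int_{c_m}\omega$ is the integral of $\psi\,d\zeta$ over any horizontal circle. By the Cauchy--Schwarz inequality,
$$\int_{X_m}\omega\wedge\bar\omega\ \ge\ 4\,\ell_m\inf_{U_m}\im\tau\cdot\Big|\int_{c_m}\omega\Big|^2.$$
So the Hodge norm of $c_m$ at $\xi_m$ tends to $0$. As the $\xi_m$ converge, $c_m=0$ for large $m$.

On the other hand, if $J$ is not constant on a component then the monodromy over it fixes no non-zero cycle. Otherwise $e^{2\pi i\tau}$ would be a non-constant bounded holomorphic function on a punctured sphere. So, by (c), the vanishing cycles on each side of $U_m$ span the rational homology of the fibre. Take $\delta'$ with $\delta\cdot\delta'=1$. A non-zero multiple of $\delta'$ bounds a sum of thimbles on each side, and these form a class in $H$ whose product with $c_m$ is non-zero. This is a contradiction.
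\end{proof}

So every $X_v$ exists and has an additive fibre over each node. Writing $\{\mu\}$ for the fractional part, we get $p_g(X_v)=\frac1{12}\deg J|_{Q_v}+\sum_p\{\mu_v(p)\}-1$. The two fractional parts at a node add up to $1$. Hence, for any connected union $Q'$ of components,
\begin{equation}\label{genus}
\sum_{Q_v\subset Q'}p_g(X_v)=\frac1{12}\deg J|_{Q'}+\sum\{\mu_v(p)\}-1,
\end{equation}
where the last sum is over the nodes at which $Q'$ meets the rest of $Q$. Taking $Q'=Q$ gives $\sum_vp_g(X_v)=h$.

We take each $D_p$ to contain no zero of $\Delta_v$ other than $p$. By (B), the part of $X_m$ over $Q_v^\circ$ converges smoothly to the corresponding part of $X_v$. So $\Lambda=\bigoplus\Lambda(Q_v^\circ)$ is independent of $m$, and $\Lambda_\C$ contains $\bigoplus H^{2,0}(X_v)$. Lemma~\ref{cut} and the markings give isometric maps $i_m:\Lambda\to\frac1{12}H$.

\begin{lemma}\label{splits}
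Along a subsequence, $\xi=i_m\big(\bigoplus H^{2,0}(X_v)\big)$.
\end{lemma}
\begin{proof}
Call the right side $\xi'_m$. Since $\sum p_g(X_v)=h$, it is a point of $\sV_h$, and $i_m(\Lambda)^\perp$ is negative definite.

Let $\omega_m$ be any holomorphic forms on $X_m$ with $\int\omega_m\wedge\bar\omega_m=1$. On $Q_v$ they are $p_m(z)\,dz\wedge dx/y$ with bounded polynomials $p_m$, so they converge to a form $\omega_v$. By Fatou's lemma $\sum_v\int\omega_v\wedge\bar\omega_v\le1$. In particular $\omega_v$ is square integrable, so it is holomorphic on $X_v$.

Write $[\omega_m]=i_m(\alpha_m)+\beta_m$ with $\beta_m\perp i_m(\Lambda)$. Then $\alpha_m\to\sum[\omega_v]$, so that
$$1=\sum_v\int\omega_v\wedge\bar\omega_v+\beta_m\cdot\bar\beta_m+o(1).$$
As $\beta_m\cdot\bar\beta_m\le0$, it must tend to $0$. So the distance from $[\omega_m]$ to the subspace $\xi'_m$, in the Hodge norm of $\xi'_m$, tends to $0$.

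Since the $\omega_m$ were arbitrary, the distance between $\xi_m$ and $\xi'_m$ in an invariant metric on $\sV_h$ tends to $0$. Therefore $\xi'_m\to\xi$. The maps $i_m$ carry a fixed norm on $\Lambda_\R$ to the Hodge norm of $\xi_m'$, so they are bounded, and hence finite in number.
\end{proof}

Fix a large $m$ in this subsequence and identify $H$ with $H(X_m)$. From now on a root of $H$ means a root for $\xi$.

\begin{lemma}\label{small}
If $X_v$ has a fibre $I_k^*$ over a node, then $k\le3$.
\end{lemma}
\begin{proof}
Suppose $k>0$. On the annulus at this node $1/J_m$ is small. It winds $k$ times along one boundary circle and at least once along the other. So $X_m$ has at least $k+1$ nodal fibres over the annulus. In each of them the vanishing cycle is, up to sign, the shortest cycle of the nearby fibres, and this cycle is defined throughout the annulus. A chain of arcs joining the critical values therefore gives an $A_k$ configuration of $(-2)$-spheres. These are orthogonal to $i_m(\Lambda)$, so they are roots by Lemma~\ref{splits}. But $A_4$ does not embed in $D_4^{2n}$.
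\end{proof}

Call $Q_v$ \emph{essential} if $p_g(X_v)>0$. In the base of $X_m$ the complement of $Q_v^\circ$ is the union of the discs $D_p$, each of which contains everything beyond $p$. The groups $\Lambda(D_p)$ below refer to $X_m$.

\begin{lemma}\label{crossing}
If $Q_v$ is essential then each of the $2n$ copies of $D_4$ in $H$ lies in $\Lambda(D_p)_\Q$ for some node $p$ of $Q_v$.
\end{lemma}
\begin{proof}
Cut along the boundary of $Q_v^\circ$ and write a root as $r=(r_v,(r_p))$. By Lemma~\ref{splits} every entry has type $(1,1)$, and so has square in $[-2,0]$. If some $r_p^2=-2$ then $r\in\Lambda(D_p)_\Q$. Suppose instead that every $r_p^2>-2$.

Let $R_p$ be the root lattice of the fibre of $X_v$ over $p$. Let $w_p\in R_p^*$ be a shortest vector with the same image in $G$ as $r_p$. By Lemmas~\ref{cut}(3) and~\ref{small}, $w_p^2>-2$.

We claim that $w_p^2\equiv r_p^2\pmod2$. Replace the part of $X_m$ over $D_p$ by the part of $X_v$ over $D_p$. The glueing map is close to being holomorphic, and nearly matches the forms $dz\wedge dx/y$ on the two sides. So the result is an almost complex $4$-manifold whose first Chern class is a multiple of $F$. Replacing $r_p$ by $w_p$ gives a class on it that is orthogonal to $F$. By Wu's formula its square, which is $-2-r_p^2+w_p^2$, is even.

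Hence $w_p^2=r_p^2$ for all $p$, and $(r_v,(w_p))$ is a root of $H(X_v)$. By Lemma~\ref{vertical} it lies in a fibre. So each $w_p$ lies in $R_p$, and being shortest it is zero. Thus $r$ lies in $\Lambda(Q_v^\circ)_\Q$, and comes from a multiplicative fibre of $X_v$.

Every root therefore lies in a single summand, and so does every irreducible root system. Multiplicative fibres have root systems of type $A$, which do not contain $D_4$.
\end{proof}

\begin{lemma}\label{six}
If $Q_v$ is essential then $X_v$ has fibres $I_0^*$ over the nodes and no other singular fibres.
\end{lemma}
\begin{proof}
Let $N_p=\ord_p\Delta_v$ be the number of singular fibres of $X_m$ over $D_p$, and put $L=H\cap\Lambda(D_p)_\Q$. By Lemma~\ref{cut}, $L$ has rank $N_p-2$, and $L^*/L\cong H/(L\oplus L^\perp)$ is a subquotient of $G$. So the radical of $L/2L$ has dimension at most $2$. It follows that two orthogonal subspaces of $L/2L$ have total dimension at most $N_p$.

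Suppose that $L$ contains $\nu<2n$ of the copies of $D_4$. Their sum is primitive, by Lemma~\ref{roots}, so it gives a subspace of $L/2L$ of dimension $4\nu$. This is orthogonal to its own radical, which has dimension $2\nu$. Therefore
$$6\nu\le N_p.$$

Now $N_p=12\lfloor\mu_v(p)\rfloor+e_p$, where $e_p$ is the Euler number of the fibre of $X_v$ over $p$. Here $2\le e_p\le10$ by Lemma~\ref{small}, and $\lfloor\mu_v(p)\rfloor\le n-2$ since $Q_v$ is essential. So $N_p<6(2n-1)$, and $L$ cannot contain $2n-1$ copies. The inequality therefore applies to the full number $\nu_p$ of copies in $L$. By Lemma~\ref{crossing},
$$12n=6\sum\nu_p\le\sum N_p\le\deg\Delta_v=12n.$$
So $\Delta_v$ has no other zeros, and $N_p=6\nu_p$ for all $p$. Then $6$ divides $e_p$, so $e_p=6$ and the fibre is $I_0^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $Q'$ be a maximal connected union of inessential components, and suppose that it meets the rest of $Q$ in $d\ge1$ nodes. At these $\{\mu\}=\frac12$, by Lemma~\ref{six}. So (\ref{genus}) gives $\deg J|_{Q'}+6d=12$. If $d=2$ then $J$ is constant on $Q'$, so that all its components have at least three nodes, which forces $d\ge3$. Hence $d=1$ and $\deg J|_{Q'}=6$.

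The essential components thus form a connected curve $Z$. On it $J$ has no poles, and so is constant. There are therefore $2n$ tails $Q'$, attached at a set $\Sigma\subset Z$. At a node of $Z$ the number $2\mu_v(p)$ is odd, and it counts the points of $\Sigma$ beyond $p$. By (\ref{genus}) each component of $Z$ has $2p_g(X_v)+2\ge4$ special points. So $(Z,\Sigma)$ is the base of a hyperelliptic tree $C'$.

Transport $\Sigma$ to a subset $\Sigma_m=\{f_m=0\}$ of the base of $X_m$. Then $(\PP^1,\Sigma_m)\to(Z,\Sigma)$ in $\overline M_{0,2n}$. Put $a_m=A_m/f_m^2$ and $b_m=B_m/f_m^3$. Rescale with weights $(2,3)$ so that $(a_m,b_m)$ converges to a non-zero pair $(a,b)$ of sections on $Z$.

On an essential $Q_v$, a suitable multiple of $f_m$ tends to a form $f_v$ that vanishes to order $2\mu_v(p)$ at each $p$. By (\ref{order}), $A_v/f_v^2$ and $B_v/f_v^3$ have no poles. So they are constants, with non-zero discriminant. On $Q_v$ the pair $(a,b)$ is a weighted multiple of these, possibly zero. Since $Z$ is connected, $(a,b)$ is a single constant pair. Being non-zero, it defines an elliptic curve $E'$, and $(\PP^1,a_m,b_m)\to0$ in $\sS(C',E')$.
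\end{proof}

\section{Recovering the curves from the tensor product}\label{tensor}

Call a vector $l\ne0$ in a Euclidean lattice $L$ \emph{relevant} if $\pm l$ are the only shortest vectors in $l+2L$. By a theorem of Voronoi \cite{CS} these vectors are the normals to the facets of the Voronoi cell, so they span $L_\R$.

\begin{lemma}\label{signs}
Let $C$ be a hyperelliptic tree. The Hodge isometries $\sigma$ of $T=\bigoplus T_i$ with $\sigma\equiv1\pmod2$ are exactly the maps that act by a sign on each $T_i$.
\end{lemma}
\begin{proof}
Put $L=H^1(C,\Z)$. Up to a constant, the Hodge norm on $T$ is the tensor product of those on $L$ and $H^1(E,\Z)$. Choose a reduced basis $\delta_1,\delta_2$ of $H^1(E,\Z)$ with $(\delta_1,\delta_2)\le0$. Then
$$\|l_1\otimes\delta_1+l_2\otimes\delta_2\|^2=q_1\|l_1\|^2+q_2\|l_2\|^2+q_0\|l_1-l_2\|^2,$$
where $q_0=-(\delta_1,\delta_2)\ge0$ and $q_s=\|\delta_s\|^2-q_0>0$ for $s=1,2$. This formula shows that if $l$ is relevant then so is each $l\otimes\delta_s$. Now $\sigma$ sends every relevant vector to plus or minus itself. So it acts on $L\otimes\delta_s$ by a map $\sigma_s$ of $L$ with $\sigma_s^2=1$.

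We have $T^{2,0}=L^{1,0}\otimes(\delta_1+\tau\delta_2)$ for some $\tau\ne0$. Since $\sigma$ preserves this space, $\sigma_1$ and $\sigma_2$ agree on $L^{1,0}$ and preserve it. Hence $\sigma=\sigma_1\otimes1$, where $\sigma_1$ is an automorphism of the polarized Hodge structure $L$. The projectors $(1\pm\sigma_1)/2$ are integral, so they split $\Jac(C)$ as a polarized product. A principally polarized abelian variety decomposes uniquely into irreducible factors, and the Jacobian of a smooth curve is irreducible \cite[\S3]{CG}. So $\sigma_1=\pm1$ on each $H^1(C_i)$. The converse is clear.
\end{proof}

\begin{proposition}\label{torelli}
Let $C,C'$ be hyperelliptic trees, with $C$ of type $\Gamma$. Every Hodge isometry $g:H(C',E')\to H(C,E)$ is, up to an element of $W$, induced by isomorphisms $C'\to C$ of hyperelliptic trees and $E'\to E$ of elliptic curves.
\end{proposition}
\begin{proof}
By Lemma~\ref{roots}, $g$ matches the copies of $D_4$, and so maps $T'$ to $T$. Use it to identify $\Sigma'$ with $\Sigma$. Each copy gives an isomorphism $E'[2]\to E[2]$. These are all equal, say to $\bar\beta$, because $g$ preserves the diagonal. By Lemma~\ref{special}(3),
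\begin{equation}\label{modtwo}
g|_{T'}\equiv(\kappa^{-1}\kappa')\otimes\bar\beta\pmod2.
\end{equation}

By Lemma~\ref{signs} the summands $T_i$ are intrinsic, and so are those of $T'$. So the components of $C'$ have genus $1$, and can be numbered so that $g(T'_i)=T_i$.

The isotropic vectors of $T_i$ are its decomposable tensors, which form a quadric with two rulings. By (\ref{modtwo}), $g$ does not interchange the rulings. So $g|_{T'_i}=\alpha_i\otimes\beta_i$, for isomorphisms $\alpha_i,\beta_i$ between the integral factors. Since $g$ preserves $H^{1,0}\otimes H^{1,0}$, these come from isomorphisms $\Jac(C'_i)\to\Jac(C_i)$ and $E'\to E$. Every $\beta_i$ reduces to $\bar\beta$, and an automorphism of $E$ that fixes $E[2]$ is $\pm1$. So after changing signs we can suppose that all $\beta_i$ equal one map $\beta$.

The four branch points on $C_i$ divide $\Sigma$ into four parts. Under $\kappa$, the non-zero elements of $H^1(C_i,\Z/2)$ are the three ways of pairing these parts. So, by (\ref{modtwo}), $C'_i$ and $C_i$ give the same partition, and $\alpha_i$ respects the pairings. Taking corresponding branch points as origins, we see that $\alpha_i$ is induced by an isomorphism $C'_i\to C_i$ that matches all four branch points. Two components meet exactly when their partitions have complementary parts. Hence these maps glue to an isomorphism $\alpha:C'\to C$ that is the identity on $\Sigma$.

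Now $g$ differs from the isometry induced by $(\alpha,\beta)$ by a map that fixes $T$, preserves each $R_k$ and acts trivially on each $R_k^*/R_k$. Such a map lies in $W$.
\end{proof}

\section{Proof of the main theorem}

Let $\xi=H(C,E)$, with $C$ of type $\Gamma$. By Proposition~\ref{torelli}, $\xi$ determines $\Gamma$. Proposition~\ref{branch} gives a germ $\sB_\Gamma\subset\PL_h$ with all the properties required, and it remains to show that it is the whole of $\PL_h$ near $\xi$.

Suppose not. Since $\sB_\Gamma$ is locally closed and the periods of general surfaces are dense, there are general marked surfaces $X_m$ whose periods $\xi_m$ tend to $\xi$ and lie outside $\sB_\Gamma$. By Theorem~\ref{stable} we can assume that they come from points $s_m\to0$ of the space $\tS$ of some pair $(C',E')$. Then $\xi_m=g_m\per(s_m)$ for isometries $g_m$ from the lattice of $H(C',E')$ to $H$.

Both $\xi_m$ and $\per(s_m)$ converge, the latter by Proposition~\ref{extends}, and $g_m$ matches their Hodge norms. So the $g_m$ are bounded, and we can assume that they all equal one map $g$. This is a Hodge isometry $H(C',E')\to H(C,E)$. By Proposition~\ref{torelli} it is induced, up to $W$, by an isomorphism $(C',E')\to(C,E)$. Such an isomorphism identifies the two families of twists, together with their markings up to $W$. As $\sB_\Gamma$ is $W$-invariant, $\xi_m\in\sB_\Gamma$ for large $m$. This contradiction proves Theorem~\ref{main}.\qed

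\end{document}
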